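\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}

\title{Poisson kernels of half-spaces in hyperbolic and Damek--Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exit distribution of Brownian motion from a half-space bounded by a horosphere in a Damek--Ricci space, in particular in any real, complex, quaternionic or octonionic hyperbolic space. We represent its density by an explicit, geometrically convergent series. We find its asymptotics at infinity, uniformly in all variables and with an error term. Finally, we give two-sided estimates by an elementary function, with constants independent of the space and of its dimension.
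\end{abstract}

\section{Introduction}

The Poisson kernel of the whole hyperbolic space is an elementary function. The Poisson kernel $P_a(x,y)$ of the half-space above the horosphere of height $a$ is much less accessible. Here $x>a$ is the starting height and $y$ is the horizontal displacement at the exit time. For the real hyperbolic space $\H^n$, Byczkowski, Graczyk and St\'os \cite{BGS} represented this kernel by an integral involving the zeros of the Macdonald function. They deduced that $P_a(x,y)\sim c|y|^{-2n+2}$ as $|y|\to\infty$, for fixed $x$ and $a$.

Byczkowski and Ryznar \cite{BR} extended these results to Brownian motion with a vertical drift. Another integral formula, together with asymptotics for $x$ in a bounded range, was given in \cite{BCGM}. The best global result we know is due to Byczkowski, Ma\l{}ecki and Ryznar \cite{BMR}. It is a two-sided estimate for all $x$ and $y$, with constants depending on the dimension and the drift. All this work rests on the fact that in $\H^n$ the kernel is a mixture of Gaussian densities with respect to the law of a Bessel hitting time. For these laws Uchiyama \cite{U} proved asymptotics uniform in the starting point, and Chiba \cite{Ch} gave tail expansions of all orders. In the other hyperbolic spaces the horosphere is a non-commutative group and this reduction is not available. We have found no results of this kind for them.

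Our purpose is to go further in two directions. The first is to treat all Damek--Ricci spaces of dimension $n\ge3$. We obtain a representation formula and, for $n\geq4$, the relation
\begin{equation}\label{intro1}
P_a(x,y)=\frac{2^Q}{\omega_n}\,\frac{x^Q-a^Q}{R^{2Q}}
\Bigl(1+O\Bigl(\frac{a^2}{R^2}\Bigr)\Bigr),\qquad R\ge 2a .
\end{equation}
Here $Q$ is the homogeneous dimension of the horosphere, $R$ is a homogeneous norm of $(y,x)$, and $\omega_n$ is the area of the unit sphere in $\R^n$. In $\H^n$ we have $Q=n-1$ and $R^2=x^2+|y|^2$. The order of the error is optimal, and there is a version with drift. In $\H^n$ a relation of this type can presumably also be extracted from \cite{U}, and we do not claim its leading term as new in that case.

The second direction, which is our main result, is to remove the dependence on the dimension from the two-sided estimates. In $\H^n$ the result reads
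\begin{equation}\label{intro2}
P_a(x,y)\asymp\frac{a^{1-n}\cosh d}{\omega_n\sinh^n d}
\Bigl[\ell+\min\bigl(\tanh^4d,\ n\ell\tanh^6 d\bigr)\Bigr],
\qquad \ell=1-\frac{a^2}{x^2}.
\end{equation}
Here $d$ is the distance between the starting and the exit point, and $\asymp$ means that the ratio of the two sides lies between two positive \emph{absolute} constants. For fixed $n$ and no drift, the estimate of \cite{BMR} is equivalent to \eqref{intro2} with the minimum omitted. Omitting it loses a factor which can be of order $n$. We prove an estimate like \eqref{intro2} in all Damek--Ricci spaces, with one pair of constants for all of them. We do not claim uniformity with respect to a drift.

We use no Fourier transform. The representation comes from Neumann's method of double layer potentials, where we subtract a single layer so that the boundary kernel stays positive and has small mass. Related devices for one-dimensional first passage problems appear in \cite{BNR} and \cite{Du}. The estimates come from explicit barriers, written in coordinates suggested by the Cayley transform of \cite{CDKR}.

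Section 2 contains notation and standard facts. In Section 3 we prove the representation formula (Theorem \ref{rep}) and give examples. Section 4 deals with the asymptotics (Theorem \ref{asym}), and Section 5 with the estimates independent of the dimension (Theorem \ref{main}).

\section{Preliminaries}

Let $J_1,\dots,J_q$, $q\ge0$, be skew-symmetric $p\times p$ matrices with $J_iJ_j+J_jJ_i=-2\delta_{ij}I$. Let $N=\R^p\times\R^q$ be the group with elements $y=(v,z)$, product
$$
(v,z)(v',z')=\bigl(v+v',\ z+z'+(\langle J_jv,v'\rangle)_{j\le q}\bigr),
$$
and dilations $t\cdot y=(tv,t^2z)$. Convolution on $N$ is $f*h(y)=\int f(y')h(y'^{-1}y)\,dy'$. Put
$$
n=p+q+1,\qquad Q=p+2q,\qquad \kappa=q+1 .
$$
We always assume $n\ge3$, so that $p\ge2$.

The Damek--Ricci space is $S=N\times(0,\infty)$, with points $s=(y,x)$ and orthonormal frame $xX_i$, $x^2\partial_{z_j}$, $x\partial_x$, where $X_i=\partial_{v_i}+\sum_j(J_jv)_i\partial_{z_j}$. For $q=0$ it is $\H^n$. The other rank one symmetric spaces of noncompact type occur with $q=1,3,7$. Left translations by $N$, the dilations $(y,x)\mapsto(t\cdot y,tx)$ and the map $(v,z,x)\mapsto(-v,z,x)$ are isometries. The Laplace--Beltrami operator and the generator with drift are
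$$
\Delta=x^2\sum_iX_i^2+x^4\sum_j\partial_{z_j}^2+(x\partial_x)^2-Qx\partial_x,
\qquad \Delta_\mu=\Delta+(Q-2\mu)x\partial_x ,\quad \mu>0 .
$$
Thus Brownian motion corresponds to $\mu=Q/2$.

Along the diffusion generated by $\Delta_\mu$, the function $\log x$ is a Brownian motion with drift $-2\mu$. So the diffusion leaves $\{x>a\}$ almost surely. Let $P_a(x,y)$ be the density of the $N$-coordinate of the exit point, for the start at $(0,x)$. Since
$$
P_a(x,y)=a^{-Q}P_1(x/a,a^{-1}\cdot y),
$$
we take $a=1$ and write $P=P_1$, $D=\{x>1\}$ and $o=(0,1)$. The function
$$
U(y,x)=P(x,y^{-1})
$$
is the density at $o$ of the exit distribution from $(y,x)$. The functions with which we compare it depend on $|v|,|z|,x$ only, so estimates of $U$ and of $P$ are the same thing.

Convention: in Sections 2--4 the constants $c,C$, and those implied by $O$ and $\approx$, may depend on $S$ and $\mu$. In Section 5 they are absolute.

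Let $e_0=(1,0,\dots,0)\in\R^\kappa$ and put
$$
A=x^2+|v|^2+1,\qquad W=(A,2z)\in\R^\kappa,\qquad R(y,x)=|W-e_0|^{1/2},\qquad |y|=R(y,0).
$$
The vectors $v,J_1v,\dots,J_qv$ are orthogonal and of equal length. This gives Cygan's inequality $R(yy',x)\le|y|+R(y',x)$ (cf.\ \cite{Cy}), and also
\begin{equation}\label{W}
\langle\nabla W_i,\nabla W_j\rangle=4x^2(A-1)\delta_{ij},\qquad
\Delta W=4(1-q)x^2e_0,\qquad x\partial_xW=2x^2e_0 .
\end{equation}

We use the following known facts (\cite{DR}, \cite{ADY}; distances there are twice ours). The distance $d$ between $(y,x)$ and $(0,x')$ satisfies
\begin{equation}\label{dist}
\cosh d=\frac{|W+(x'^2-1)e_0|}{2xx'} .
\end{equation}
The sphere of radius $d$ has area $\omega_n\sinh^{n-1}d\,\cosh^qd$, and the radial part of $\Delta$ is $\partial_d^2+((n-1)\coth d+q\tanh d)\partial_d$. The operator $(-\Delta-Q^2/4+\mu^2)^{-1}$ has a positive radial kernel $\Phi_\mu(d)$. It is $O(d^{2-n})$ near $0$, and it equals $(\cosh d)^{-Q/2-\mu}$ times a power series in $\cosh^{-2}d$ with positive constant term.

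Write $\beta=Q+2\mu$. The Poisson kernel of the whole space is
$$
\nu(y,x)=c_\mu x^{2\mu}R^{-\beta},\qquad
c_\mu=\frac{2^q\,\Gamma(p/2+\mu)\,\Gamma(Q/4+\mu/2)}
{\pi^{(p+q)/2}\,\Gamma(\mu)\,\Gamma(p/4+\mu/2)} .
$$
Integrating first in $z$ and then in $v$ we get $\int\nu\,dy=1$. The duplication formula gives $c_{Q/2}=2^Q/\omega_n$. From \eqref{W} we obtain
\begin{equation}\label{nu}
\Delta_\mu\nu=0,\qquad \Delta_\mu R^{-\beta}=4\mu\beta\,x^2(x^2+|v|^2)R^{-\beta-4}.
\end{equation}
Conjugation by $x^{\mu-Q/2}$ shows that the Green function of $\Delta_\mu$, with respect to the Riemannian volume, is $G(s,s')=(x/x')^{\mu-Q/2}\Phi_\mu(d(s,s'))$. Hence, if $1\le x'\le2$ and $R'=R(y'^{-1}y,x)$ is large,
\begin{equation}\label{G}
G((y,x),(y',x'))=c\,x'^Q\,\nu(y'^{-1}y,x)\bigl(1+O(R'^{-2})\bigr).
\end{equation}

We denote by $\varrho$ the Euclidean distance from $(v,z,x)$ to $o$. The next lemma collects what we need from elliptic theory.

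\begin{lem}\label{standard}
\begin{itemize}
\item[(a)] $U$ is positive and $\Delta_\mu$-harmonic in $D$, and smooth in $\overline D\setminus\{o\}$. On $\partial D\setminus\{o\}$ we have $U=0$ and $\partial_xU>0$.
\item[(b)] $U\le CG(\cdot,o)$ outside any fixed neighbourhood of $o$, and $\partial_xU(y,1)\le C|y|^{-\beta}$ for large $|y|$.
\item[(c)] $U\approx(x-1)\varrho^{-n}$ near $o$.
\end{itemize}
\end{lem}

\begin{proof}
The boundary is smooth, so $U(s)$ is the inner normal derivative at $o$ of the Green function $G_D(s,\cdot)$ of $D$. Boundary regularity and Hopf's lemma \cite{GT} give (a).

We have $G_D\le G$. The boundary gradient estimate for $G_D(s,\cdot)$ and Harnack's inequality for $G(s,\cdot)$ give the first part of (b). The second part follows from \eqref{G} and the boundary gradient estimate for $U$. By left invariance, the constant in that estimate is the same at all distant boundary points.

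For (c), take a bounded smooth domain $D'\subset D$ which agrees with $D$ near $o$. By \cite{HS}, on a bounded $C^{1,1}$ domain the Green function of a uniformly elliptic operator with H\"older coefficients and no zero order term is comparable with that of the Euclidean Laplacian. So the Poisson kernel of $D'$ with pole $o$ is comparable with $(x-1)\varrho^{-n}$ near $o$. By the strong Markov property, $U$ exceeds it by a bounded harmonic function which vanishes on $\partial D$ near $o$. That function is $O(x-1)$ there.
\end{proof}

From now on $d=d(s,o)$. The following functions of $s$ are used throughout:
\begin{gather*}
u=\tanh^2d=1-\frac{4x^2}{|W|^2},\qquad \zeta=e_0-\frac{2W}{|W|^2},\qquad
\xi=\langle\zeta,e_0\rangle=1-\frac{2A}{|W|^2},\\
w=|\zeta|^2=1-\frac{4(x^2+|v|^2)}{|W|^2},\qquad \ell=1-x^{-2},\qquad
\delta=(1-u)\ell=2\xi-u-w,\\
E=\frac{(1-u)^{Q/2}}{\omega_n u^{n/2}}=\frac{\cosh^{1-q}d}{\omega_n\sinh^nd}.
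\end{gather*}
In $D$ we have $0<\delta\le\ell$, and consequently
\begin{equation}\label{ineq}
u/2\le\xi\le u+\ell,\qquad u^2/4\le w\le u<1 .
\end{equation}

\section{Representation of the Poisson kernel}

In this section $\mu=Q/2$. The Green function of $S$ with pole $o$ is
$$
\Phi=\frac1{\omega_n}\int_d^\infty\frac{dt}{\sinh^{n-1}t\,\cosh^qt}
=\frac1{2\omega_n}\int_u^1t^{-n/2}(1-t)^{Q/2-1}\,dt .
$$
By \eqref{dist}, $\tanh d\;\partial_{x'}d=-\xi$ at $x'=1$. So $E\xi$ is the derivative of the Green function with respect to the height of its pole, and it is harmonic in $S\setminus\{o\}$. Define
$$
H=2E\xi-(n-2)\Phi,\qquad H_x(y)=H(y,x),\qquad k=H_1,\qquad \theta=\frac\kappa Q\le\frac12 .
$$

\begin{lem}\label{layer}
In $\overline D\setminus\{o\}$ we have
\begin{equation}\label{H}
uE\le Q\Phi,\qquad 0\le E\delta\le H\le E\delta+2Q\Phi .
\end{equation}
If $f$ is bounded and continuous on $N$, then $(y,x)\mapsto f*H_x(y)$ is harmonic in $D$ and extends continuously to $\overline D$, with boundary values $f+f*k$. Moreover, $\int k=\theta$ and $\int H_x=1+\theta$ for $x>1$.
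\end{lem}

\begin{proof}
Differentiating in $u$ and using $Q=n-2+\kappa$, we check that
$$
uE=\frac1{2\omega_n}\int_u^1t^{-n/2}(1-t)^{Q/2-1}(n-2+\kappa t)\,dt .
$$
Thus $(n-2)\Phi\le uE\le Q\Phi$. Since $H=E(\delta+w)+uE-(n-2)\Phi$ and $w\le u$, we get \eqref{H}.

Outside a neighbourhood of $o$ we have $H\le C\nu$. So $f*H_x$ is a locally uniformly convergent integral of left translates of $H$, and it is harmonic. Near $o$ we have $u=\varrho^2(1+O(\varrho))$, and therefore
\begin{equation}\label{near}
E\delta=\frac{2(x-1)}{\omega_n\varrho^n}\,(1+O(\varrho)),\qquad 0\le H-E\delta\le C\varrho^{2-n}.
\end{equation}
The fraction in \eqref{near} is the Euclidean Poisson kernel. Hence $E\delta\,dy$ is an approximate identity as $x\to1$. By dominated convergence, $H-E\delta\to k$ in $L^1(N)$. This gives the boundary values.

Taking $f=1$, we see that $\int H_x$ is a harmonic function of $x$ alone, that is, of the form $c_1+c_2x^Q$. It is bounded, hence constant. As $x\to\infty$ we have $u\to1$, $\xi\to1$, $E/\nu\to1$ and $\Phi/E\to1/Q$, uniformly in $y$. So the constant is $2-(n-2)/Q=1+\theta$. Letting $x\to1$ we get $\int k=\theta$.
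\end{proof}

We can now state the representation formula. As usual, $k^{*0}$ is the unit mass at the origin.

\begin{thm}\label{rep}
For $x>1$ we have
\begin{equation}\label{series}
P(x,\cdot)=\sum_{j=0}^\infty(-1)^jH_x*k^{*j},
\end{equation}
uniformly and in $L^1(N)$. The sum of the first $J$ terms is an upper bound for $P(x,\cdot)$ when $J$ is odd and a lower bound when $J$ is even. Its $L^1$ distance from $P(x,\cdot)$ is exactly $\theta^J$.
\end{thm}

\begin{proof}
Let $\varphi$ be bounded and continuous, and put $f=\sum_j(-1)^j\varphi*k^{*j}$. Then $f+f*k=\varphi$. By Lemma \ref{layer}, $f*H_x$ is a bounded harmonic function with boundary values $\varphi$. By optional stopping it equals the Poisson integral $\varphi*U(\cdot,x)$. Hence
\begin{equation}\label{Useries}
U(\cdot,x)=\sum_j(-1)^jk^{*j}*H_x .
\end{equation}
The series converges uniformly and in $L^1$, because $H_x$ is bounded and integrable and $\theta<1$. Both sides are continuous, so \eqref{Useries} holds everywhere.

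The functions $k$ and $H_x$ are invariant under $y\mapsto y^{-1}$, and \eqref{series} follows. The remainder after $J$ terms is $(-1)^JP(x,\cdot)*k^{*J}$, which gives the last two assertions.
\end{proof}

A consequence is the following form of the maximum principle, which allows for the pole at $o$.

\begin{lem}\label{comparison}
We have $|U-E\delta|\le2Q\Phi$ in $D$. Furthermore, let $f$ be subharmonic in an open set $\Omega\subset D$, with $\limsup f\le0$ at every point of $\partial\Omega\setminus\{o\}$. If $f/\Phi$ is bounded above, then $f\le0$.
\end{lem}

\begin{proof}
By \eqref{Useries}, $H-U=k*U(\cdot,x)$ is the Poisson integral of $k$. On $\partial D$ we have $0\le k\le2Q\Phi$, and $\Phi$ is positive and harmonic in $D$. Fatou's lemma gives $0\le H-U\le2Q\Phi$. Together with \eqref{H}, this proves the first assertion.

Let $\|\cdot\|$ be the Euclidean norm on $N=\R^{n-1}$ and let $\varphi(y)=\|y\|^{3/2-n}\mathbf 1_{\{\|y\|<1\}}$. This function is integrable, so $\Psi=\varphi*H_x$ is positive and harmonic in $D$. By \eqref{near}, close to $o$,
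$$
\Psi(y,x)\ge\int_{\|y'\|<x-1}\varphi(yy'^{-1})H_x(y')\,dy'\ge c\varrho^{3/2-n}.
$$
Thus $\Psi/\Phi\to\infty$ at $o$. Also $\Phi\to0$ at infinity. The ordinary maximum principle now gives $f\le\varepsilon\Psi$ for every $\varepsilon>0$.
\end{proof}

{\bf Examples.} In $\H^n$ we have $\theta=1/(n-1)$. For $n=3$, with $\rho=|y|$,
$$
H=\frac1{4\pi}\Bigl(\frac{2\xi\cosh d}{\sinh^3d}-\coth d+1\Bigr),\qquad
k(y)=\frac1{4\pi}\Bigl(1-\frac{\rho(\rho^2+6)}{(\rho^2+4)^{3/2}}\Bigr).
$$
In the complex hyperbolic space of real dimension $n$ we have $\theta=2/n$. For $n=4$,
$$
H=\frac{\xi(1-u)^2}{\pi^2u^2}-\frac1{2\pi^2}\Bigl(\frac{1-u}u+\log u\Bigr).
$$

\section{Asymptotic behavior}

In this section $\mu>0$ is arbitrary. For $r\ge2$ put
$$
\Lambda(r)=\int_1^rt^{1-2\mu}\,dt,\qquad\text{so that}\qquad
c\max(1,r^{2-2\mu})\le\Lambda(r)\le r^2 .
$$
The quotient $\Lambda(r)/r^2$ is of order $r^{-2}$ if $\mu>1$, of order $r^{-2}\log r$ if $\mu=1$, and of order $r^{-2\mu}$ if $\mu<1$.

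\begin{thm}\label{asym}
Uniformly in $x>1$ and $y\in N$ with $R=R(y,x)\ge2$,
$$
P(x,y)=c_\mu\,\frac{x^{2\mu}-1}{R^{Q+2\mu}}
\Bigl(1+O\Bigl(\frac{\Lambda(R)}{R^2}\Bigr)\Bigr).
$$
\end{thm}

\begin{proof}
Put $F=c_\mu(x^{2\mu}-1)R^{-\beta}$. By Lemma \ref{standard}(a), $U/F$ is bounded on each set $D\cap\{2\le R\le R_1\}$. So we may assume that $R$ is large.

{\it Step 1. The kernel as a potential.} Let $\chi$ be a smooth function of $\varrho$, equal to $0$ for $\varrho\le1/2$ and to $1$ for $\varrho\ge1$. Extend $\chi U$ by zero outside $D$. In the sense of distributions, $\eta=-\Delta_\mu(\chi U)$ is the sum of two measures. The first has a bounded density and is supported in $\overline D\cap\{\varrho\le1\}$. The second is $-\chi\,\partial_xU(y,1)\,dy$ on $\partial D$.

By Lemma \ref{standard}(b), $\eta$ is finite and
\begin{equation}\label{eta}
\int_{|y'|<R/2}(1+|y'|^2)\,d|\eta|\le C\Lambda(R),\qquad
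|\eta|\{|y'|\ge R/2\}\le CR^{-2\mu}\le C\frac{\Lambda(R)}{R^2}.
\end{equation}
The function $\chi U-G\eta$ is $\Delta_\mu$-harmonic in $S$. Its modulus is bounded by the potential $CG(\cdot,o)+G|\eta|$. Hence $\chi U=G\eta$.

{\it Step 2. Expansion of the potential.} We evaluate $G\eta$ at $s=(y,x)\in D$. By \eqref{G} and the local integrability of $d^{2-n}$ on $\partial D$, the integral $\int G(s,(y',1))\,dy'$ is bounded uniformly in $s$. So the set $|y'|\ge R/2$ contributes $O(R^{-\beta})$.

If $|y'|<R/2$, then $R(y'^{-1}y,x)\ge R/2$. We apply Taylor's formula in $y'$ for $R=1$ and then rescale. This gives
$$
\nu(y'^{-1}y,x)=\nu(s)\bigl(1+l_s(v')+O(|y'|^2R^{-2})\bigr),
$$
where $l_s$ is a linear form of norm $O(1/R)$. The measure $\eta$ is invariant under $v'\mapsto-v'$, so the linear term integrates to zero. Now \eqref{G} and \eqref{eta} give, for some real constant $c'$,
$$
U=c'\nu+O\bigl(\nu\,\Lambda(R)R^{-2}+R^{-\beta}\bigr).
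$$
We integrate this in $y$ and let $x\to\infty$. Both $U$ and $\nu$ have integral $1$, and the integral of the error tends to $0$. So $c'=1$, and
\begin{equation}\label{rough}
|U-F|\le CR^{-\beta-2}\bigl(\Lambda(R)x^{2\mu}+R^2\bigr).
\end{equation}
If $x\ge R/8$, then $R^2\le C\Lambda(R)x^{2\mu}$ and the theorem follows.

{\it Step 3. Points of small height.} Let $s_0=(y_0,x_0)$ and $r=R(s_0)$, with $x_0<r/8$. Consider the box
$$
B=\{(y_0y',x):\ |y'|<r/8,\ 1<x<r/8\},\qquad y'=(v',z').
$$
On $B$ we have $R\approx r$, and by \eqref{nu}, $|\Delta_\mu(U-F)|\le Cx^2r^{-\beta-2}$. The function
$$
h(x)=\int_1^xt^{2\mu-1}\int_t^r\sigma^{1-2\mu}\,d\sigma\,dt
$$
satisfies $\Delta_\mu h=-x^2$ and $0\le h\le\Lambda(r)(x^{2\mu}-1)/(2\mu)$ on $B$. Put
$$
T=|v'|^2+r^{-2}|z'|^2+(2p+q+1)h(x)+\Lambda(r)(x^{2\mu}-1).
$$
By left invariance, $\Delta_\mu|v'|^2=2px^2$ and $\Delta_\mu|z'|^2=2qx^2(|v'|^2+x^2)$. Hence $\Delta_\mu T\le-x^2$ in $B$.

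On the sides and on the top of $B$ we have $T\ge c(\Lambda(r)x^{2\mu}+r^2)$. On the bottom, $U-F=0\le T$. So \eqref{rough} and the maximum principle give $|U-F|\le Cr^{-\beta-2}T$ in $B$. Since $T(s_0)\le C\Lambda(r)(x_0^{2\mu}-1)$, the proof is complete.
\end{proof}

Taking $\mu=Q/2$ and rescaling we obtain \eqref{intro1}; in $\H^3$ the error bound has an extra logarithm. This one formula covers the three limits $|y|\to\infty$, $x\to\infty$ and $a\to0$ considered in \cite{BGS}.

\begin{rem*}
The relative error is never $o(R^{-2})$, so the theorem is optimal for $\mu>1$. Indeed, let $\phi\ge0$ be a fixed nonzero test function on $D$, translated on the left by $(v_0,0)$ with $|v_0|\to\infty$. An error $o(R^{-2})$ would give $\int\phi\,\Delta_\mu(U-F)=o(|v_0|^{-\beta-2})$ after integration by parts. This contradicts \eqref{nu}.
\end{rem*}

The next statement extends the estimate of \cite{BMR}, for $\mu>0$, to all Damek--Ricci spaces.

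\begin{cor}\label{fixed}
In $D$ we have $P\approx(x^{2\mu}-1)R^{-Q-2\mu}u^{-n/2}$. In particular, $P\approx E\ell$ when $\mu=Q/2$.
\end{cor}

\begin{proof}
Use Theorem \ref{asym} for large $R$, Lemma \ref{standard}(c) near $o$, and Lemma \ref{standard}(a) on the remaining compact part of $\overline D$.
\end{proof}

\section{Estimates independent of the dimension}

In this section $\mu=Q/2$, and all constants $c$, $C$, $n_0$, and those implied by $O$, are absolute. We look for barriers of the form $Ef$. Put
$$
\Gamma(f,h)=\frac{\langle\nabla f,\nabla h\rangle}{1-u},\qquad
Lf=\frac{\Delta f}{1-u}+2\Gamma(\log E,f),\qquad
Mf=\frac{\Delta(Ef)}{(1-u)E}.
$$
Then $L(fh)=fLh+hLf+2\Gamma(f,h)$, and $Ef$ is subharmonic if and only if $Mf\ge0$. We also write
$$
m=\frac nu,\qquad Y=\Bigl|\frac W{2x^2}\Bigr|^2=\frac{1-\ell}{1-u},\qquad
Z=\Bigl|\frac W{2x^2}-e_0\Bigr|^2=Y-\frac A{x^2}+1 .
$$

\begin{lem}\label{calculus}
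In $D$ we have $M=L+2m$ and
\begin{gather}
\Gamma(u,u)=4u(1-u),\quad \Gamma(w,w)=4w(1-w),\quad \Gamma(u,\delta)=2(1-u)(\delta-u-w),\label{c1}\\
Mu=-2\kappa u,\quad Mw=-2mw+2\kappa(1-w),\quad M\delta=2mw-2\kappa(1-u-w),\label{c2}\\
\Gamma(\ell,\ell)=4(1-\ell)Y,\qquad |\Gamma(\ell,u)|,\ |\Gamma(\ell,w)|\le4(u+\ell),\label{c3}\\
L\ell=2m(Z-\ell)+2(q-1)(Z-1)-4Y,\label{c4}\\
Y\ge1/4,\qquad wY/4-4\ell\le Z\le wY .\label{c5}
\end{gather}
\end{lem}

\begin{proof}
The inversion $W\mapsto W/|W|^2$ of $\R^\kappa$ is conformal with factor $|W|^{-2}$. Its Euclidean Laplacian is $2(1-q)W/|W|^4$. Also $\nabla u=2(1-u)\nabla\log(|W|/x)$. So \eqref{W} and the chain rule give
$$
\Gamma(\zeta_i,\zeta_j)=(1-w)\delta_{ij},\qquad \Gamma(u,\zeta)=2(1-u)\zeta,\qquad
\frac{\Delta\zeta}{1-u}=2(q-1)\zeta .
$$
From $u=\tanh^2d$ and the radial part of $\Delta$ we get $\Gamma(u,u)=4u(1-u)$ and $\Delta u/(1-u)=2n+2(q-3)u$. This proves \eqref{c1}.

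Next,
$$
2\Gamma(\log E,f)=-\frac{m+q-1}{1-u}\,\Gamma(u,f).
$$
Hence $L\zeta=-2m\zeta$, $Lu=-2n-2\kappa u$ and $Lw=-4mw+2\kappa(1-w)$. The operator $M-L$ is multiplication by a function, and $M\xi=0$ because $E\xi$ is harmonic. So $M=L+2m$, and \eqref{c2} follows.

For any $f$ we have $\Gamma(\ell,f)=2Yx\partial_xf$. This gives the value of $\Gamma(\ell,\ell)$, as well as
$$
\Gamma(\ell,u)=4(\ell-\xi),\qquad
\Gamma(\ell,w)=\frac4{x^2}\,\frac{A(A-2)-4|z|^2}{|W|^2}.
$$
Since $\xi=(A(A-2)+4|z|^2)/|W|^2$ and $A\ge2$, we have $|\Gamma(\ell,w)|\le4\xi$. Now \eqref{ineq} gives \eqref{c3}.

Formula \eqref{c4} follows from the three identities
$$
\frac{\Delta\ell}{1-u}=-2(n+\kappa)Y,\qquad
\frac{2(\xi-\ell)}{1-u}=Z+Y-1,\qquad m(Y-1)-nY=-m\ell .
$$

Finally, $|W|\ge x^2$ gives $Y\ge1/4$, and a direct computation gives $Z=wY-\ell|v|^2/x^2$. If $Y\le4$, then $|v|^2/x^2\le2\sqrt Y\le4$. If $Y\ge4$, then $Z\ge(\sqrt Y-1)^2\ge Y/4$. This proves \eqref{c5}.
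\end{proof}

{\bf The boundary layer.} By the Radon--Hurwitz theorem, $\kappa\le2\log_2p+2$. In the next three lemmas we assume $n\ge n_0$, where $n_0$ is large and will be increased finitely many times. In particular, $\kappa\le n^{1/3}$.

The barriers will have amplitude $b$ and will vary in a layer of width $1/g$, where
$$
b=w+\frac u{\sqrt n},\qquad g=mb+\sqrt m=mw+\sqrt n+\sqrt m .
$$
Let $\Omega=\{s\in D:\ mw^2>1\}$. From $u/\sqrt n\le m^{-1/2}$ and \eqref{ineq} we get
\begin{align}
&w\le b\le2w,\quad \sqrt n\le mw\le g\le3mw &&\text{in }\Omega,\label{in}\\
&g\le3\sqrt m,\quad bg\le6,\quad u\le1/2,\quad \ell\le2\delta &&\text{in }D\setminus\Omega.\label{out}
\end{align}
By \eqref{c2},
\begin{equation}\label{Mb}
|Mb+2mw|\le2\kappa,\qquad |M\delta-2mw|\le2\kappa .
\end{equation}

\begin{lem}\label{profile}
Let $\gamma>0$ and $t=\gamma g\ell$. Wherever $f$ is twice differentiable at $t$,
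\begin{equation}\label{Mbf}
M(bf(t))=f(t)Mb+bf''(t)\Gamma(t,t)+\gamma bgf'(t)\bigl[2mZ+O(m^{1/3}Y+m\ell)\bigr].
\end{equation}
Moreover,
\begin{equation}\label{Gtt}
2\gamma^2g^2(1-\ell)Y-Cmt^2\le\Gamma(t,t)\le8\gamma^2g^2Y+Cmt^2 .
\end{equation}
The constants do not depend on $\gamma$ or $f$.
\end{lem}

\begin{proof}
Call a positive function $h$ \emph{tame} if
$$
|Lh|\le Cmh,\qquad \Gamma(h,h)\le Cmh^2,\qquad |\Gamma(h,\ell)|\le C(m^{1/3}+m\ell)h .
$$
Sums, products and fixed real powers of tame functions are tame. Multiplication by a positive number, even one depending on $n$, does not change $C$.

The function $u$ is tame by Lemma \ref{calculus}. For $b$ the same lemma gives
$$
|Lb|\le4mb+2\kappa,\qquad \Gamma(b,b)\le8b,\qquad |\Gamma(b,\ell)|\le8(u+\ell).
$$
Now $mb\ge\sqrt n\ge\kappa\ge1$, and by \eqref{ineq},
$$
b\ge(u^2/4)^{1/3}(u/\sqrt n)^{2/3}=u(4m)^{-1/3}.
$$
So $b$ is tame, and therefore so is $g$.

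The coefficient of $f'(t)$ in $M(bf(t))$ is
\begin{align*}
bLt+2\Gamma(b,t)
&=\gamma\bigl[bgL\ell+b\ell Lg+2b\Gamma(g,\ell)+2g\Gamma(b,\ell)+2\ell\Gamma(b,g)\bigr]\\
&=\gamma bg\bigl[L\ell+O(m^{1/3}+m\ell)\bigr].
\end{align*}
By \eqref{c4} and \eqref{c5}, $L\ell=2mZ+O(\kappa Y+m\ell)$. As $\kappa\le m^{1/3}$ and $Y\ge1/4$, we obtain \eqref{Mbf}. Inequality \eqref{Gtt} follows from $\nabla t=\gamma g\nabla\ell+t\nabla g/g$, from \eqref{c3}, and from the tameness of $g$.
\end{proof}

{\bf Two barriers.} Put
$$
\psi=\delta+w\min(1,mw\ell).
$$
Both barriers below are nonnegative and locally $C^{1,1}$ in $D$, and they vanish continuously on $\partial D\setminus\{o\}$.

\begin{lem}\label{super}
There is such a function $V_+$ with $MV_+\le-c_0mb$ almost everywhere in $D$, where $c_0>0$ is absolute. It satisfies $V_+\le C\psi$ in $D$ and $V_+\le C\delta$ in $D\setminus\Omega$.
\end{lem}

\begin{proof}
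Let $f(t)=1-(1-t)_+^2$ and
$$
V_+=bf(t)+\tfrac12\delta\sqrt u,\qquad t=\gamma g\ell,
$$
where $\gamma\ge2$ is an absolute constant chosen below. Since $f(t)\le\min(1,2t)$, the bounds on $V_+$ follow from \eqref{in} and \eqref{out}.

By Lemma \ref{calculus}, $L\sqrt u\le-n/\sqrt u$ and $2\Gamma(\delta,\sqrt u)\le2\delta/\sqrt u$. Hence
\begin{equation}\label{extra}
\tfrac12M(\delta\sqrt u)\le mw+\kappa-\frac{n\delta}{4\sqrt u}\le mb .
\end{equation}

{\it Case $t<1$.} Here $\ell\le1/(\gamma g)\le1/2$. We also have $mZ\le gY$, $m\le g^2$, $m\ell\le g$ and $Mb\le2\kappa\le2mb$. Since $f''=-2$, $0\le f'\le2$ and $Y\ge1/4$, Lemma \ref{profile} gives
$$
M(bf(t))\le(-2\gamma^2+C\gamma)\,bg^2Y .
$$
Fix $\gamma$ so that $-2\gamma^2+C\gamma\le-8$. Then $M(bf(t))\le-2mb$, and \eqref{extra} gives $MV_+\le-mb$.

{\it Case $t>1$.} Here $f=1$, so \eqref{Mb} and \eqref{extra} give
$$
MV_+\le-mw-\frac{n\delta}{4\sqrt u}+3\kappa .
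$$
In $\Omega$ we have $mw\ge mb/2$. Outside $\Omega$, \eqref{out} gives $\delta\ge1/(6\gamma\sqrt m)$, and so $n\delta/(4\sqrt u)\ge\sqrt n/(24\gamma)$. Recall that $mb=mw+\sqrt n$. In both cases, therefore,
$$
MV_+\le-\frac{mb}{24\gamma}+3\kappa\le-\frac{mb}{48\gamma},
$$
provided that $n_0$ is large.

The set $\{t=1\}$ has measure zero, since $t$ is real analytic and not constant.
\end{proof}

\begin{lem}\label{sub}
There is such a function $V_-$ with
$$
MV_-\ge-C_1mw,\qquad V_-\ge cw\min(1,mw\ell)\qquad\text{in }\Omega,
$$
where $C_1\ge1$ is absolute. It satisfies $V_-\le2u$ in $D$ and $V_-\le\delta$ in $D\setminus\Omega$.
\end{lem}

\begin{proof}
Take $V_-=b(1-e^{-t})$, with $t=\gamma g\ell$ and $\gamma=1/64$. The three bounds on $V_-$ follow from \eqref{ineq}, \eqref{in} and \eqref{out}.

In $\Omega$ we use \eqref{c5}, \eqref{in} and $m^{1/3}\le g^{2/3}$. They show that the square bracket in \eqref{Mbf} is at least
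$$
gY/6-Cg^{2/3}Y-Cm\ell\ \ge\ gY/8-Cm\ell,
$$
because $g\ge\sqrt{n_0}$. By \eqref{Mb} and \eqref{Gtt},
$$
MV_-\ge-4mw+be^{-t}\Bigl[\Bigl(\frac\gamma8-8\gamma^2\Bigr)g^2Y-Cm(t+t^2)\Bigr].
$$
The coefficient of $g^2Y$ vanishes, $(t+t^2)e^{-t}$ is bounded, and $b\le2w$. The assertion follows.
\end{proof}

We now prove the main result of the paper.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, in every Damek--Ricci space of dimension $n\ge3$ and for all $x>1$ and $y\in N$,
$$
C^{-1}\Pi(x,y)\le P(x,y)\le C\,\Pi(x,y),
$$
where
$$
\Pi(x,y)=\frac{\cosh^{1-q}d}{\omega_n\sinh^nd}
\Bigl[\ell+\min\Bigl(w,\ \frac{n\ell w^2}{\tanh^2d}\Bigr)\Bigr].
$$
\end{thm}

\begin{proof}
For each $n$ there are only finitely many spaces, since a Clifford algebra has finitely many inequivalent orthogonal modules of a given dimension. Moreover $E\ell\le\Pi\le(n+1)E\ell$. So Corollary \ref{fixed} settles the dimensions $n<n_0$, and we assume $n\ge n_0$.

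If $u\le1/2$, then $\ell\le2\delta$. If $u>1/2$, then $w\ge1/16$ and $\ell\le256\,w\min(1,mw\ell)$. Hence $\Pi\asymp E\psi$, and it suffices to prove that $U\asymp E\psi$.

We apply Lemma \ref{comparison} three times. Each time, the quotient by $\Phi$ is bounded above because $|U-E\delta|\le2Q\Phi$, $V_+\ge0$ and $EV_-\le2Q\Phi$.

{\it Upper bound.} By \eqref{Mb}, $M\delta\le2mb$. So $U-E(\delta+2V_+/c_0)$ is subharmonic in $D$, and it vanishes on $\partial D\setminus\{o\}$. Hence
$$
U\le E(\delta+2V_+/c_0)\le CE\psi .
$$

{\it Lower bound in $D\setminus\Omega$.} Put $\varepsilon=2\kappa/(c_0\sqrt n)$. We have $M\delta\ge-2\kappa$ and $MV_+\le-c_0\sqrt n$. So $E(\delta-\varepsilon V_+)-U$ is subharmonic in $D$, and therefore nonpositive. Outside $\Omega$ we have $V_+\le C\delta$, while $\varepsilon\le Cn^{-1/6}$. For large $n_0$ this gives
\begin{equation}\label{half}
U\ge\tfrac12E\delta\qquad\text{in }D\setminus\Omega .
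\end{equation}
On this set $\psi\le\delta+\ell\le3\delta$, so the lower bound holds there.

{\it Lower bound in $\Omega$.} Here $M\delta\ge2mw-2\kappa\ge mw$, by \eqref{in}. By Lemma \ref{sub}, the function
$$
\tfrac14E(\delta+V_-/C_1)-U
$$
is subharmonic in $\Omega$. It vanishes on $\partial D\setminus\{o\}$. On $D\cap\partial\Omega$ it is nonpositive, by \eqref{half} and because $V_-\le\delta$ there. Consequently
$$
U\ge\tfrac14E(\delta+V_-/C_1)\ge cE\psi\qquad\text{in }\Omega .
$$
This ends the proof.
\end{proof}

\begin{cor}
The estimate \eqref{intro2} holds in $\H^n$ for all $n\ge3$, with absolute constants.
\end{cor}

\begin{proof}
For $q=0$ we have $w=\xi^2$. If $\ell\le u$, then $u^2/4\le w\le4u^2$ by \eqref{ineq}. If $\ell>u$, then both $\min(w,n\ell w^2/u)$ and $\min(u^2,n\ell u^3)$ are at most $\ell$. In either case we may replace $w$ by $u^2=\tanh^4d$ in Theorem \ref{main}. Rescaling gives the result for all $a$.
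\end{proof}

\end{document}
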